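\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{state}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\BBC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\hA}{\hat{A}}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\by}[1]{\textit{{#1}}}
\newcommand{\jour}[1]{\textit{{#1}}}
\newcommand{\vol}[1]{\textbf{{#1}}}

\begin{document}

\title[Moduli of Gardner's deformations]{Moduli of Gardner's deformations
for the Boussinesq and Kaup--Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
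\subjclass[2020]{35Q53, 37K10, 37K35}
\keywords{Gardner's deformations, Miura transformations, Boussinesq
equation, Kaup--Boussinesq equation}

\begin{abstract}
We classify the weight-homogeneous polynomial Gardner deformations of the
Kaup--Boussinesq equation and of its $N$-component analogues, with no bound
on their order or degree. The equivalence classes correspond to effective
divisors of degree at most $N$, without conjugate points, on the punctured
curve $k^2=\Lambda^N$; they depend on $N-1$ moduli. For the Boussinesq
equation we give a one-parameter family of inequivalent rational
deformations. Thus the number of Gardner recurrence relations between the
Hamiltonians is infinite for both equations.
\end{abstract}

\maketitle

\subsection*{Introduction}
This paper is about the number of Gardner deformations of an integrable
system. Such a deformation~\cite{MGK,Kuper} of an evolutionary system $\cE$
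is a family $\cE_\veps$ of systems in conserved form together with a
contraction $\gm\colon\cE_\veps\to\cE$ that is the identity at $\veps=0$.
The formal inversion of $\gm$ is a recurrence relation for conserved
densities of~$\cE$. Karasu and Kiselev~\cite{KK} found two deformations of
the Boussinesq equation and one of the Kaup--Boussinesq equation. Hussin,
Kiselev, Krutov, and Wolf~\cite{HKKW} found another one for the latter; see
also~\cite{KisKru}. These examples are isolated, and
Kiselev~\cite[\S2]{Kis} conjectured that KdV-type systems originating from
Lie algebras have only finitely many such recurrence relations.
Non-polynomial contractions are admitted in~\cite{Kis}.

We show that this finiteness fails for the Boussinesq equation in the class
of rational contractions, and for the Kaup--Boussinesq equation even in the
polynomial class. Our main result is the complete list of polynomial
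deformations for the Kaup--Boussinesq equation with any number of
components. In two components the list consists of three one-parameter
families, and the deformations of~\cite{KK,HKKW} are special members.

The substitutions that we use are of a known type. Deformations were related
to Riccati equations in~\cite{Kuper,Fordy}. Iterated modifications of the
Kaup--Boussinesq and coupled KdV systems were constructed
in~\cite{KuperDWW,AF,Marshall}, and multi-parameter modifications were
derived from spectral problems in~\cite{BPZ,Pavlov}. What we add is the
passage to Gardner contractions with moduli and, chiefly, the proof that
there are no other polynomial deformations. That proof uses the symbolic
method of~\cite{GD,SW}.

Section~\ref{SecBous} contains the family for the Boussinesq equation. In
section~\ref{SecKB} we write out the list for the Kaup--Boussinesq equation.
In section~\ref{SecN} we prove the classification for all~$N$.

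\section{The Boussinesq equation}\label{SecBous}
We work over $\BBC$, and a prime denotes~$D_x$. As in~\cite{KK,HKKW}, the
deformations are homogeneous with respect to the scaling weights, with
$|\veps|=-1$. A deformation is \emph{trivial} if it yields only finitely
many nontrivial densities. Two deformations are related by the formal
substitution $\gm_2^{-1}\circ\gm_1$. We call them \emph{equivalent} if, in
this substitution and in its inverse, the terms of each fixed degree in the
fields form a differential polynomial. Invertible polynomial changes of the
new fields are equivalences. Let $M(k)$ be the matrix of the linear part of
a contraction, where $k$ stands for~$D_x$. An equivalence multiplies $M$ by
a matrix invertible over $\BBC[k]$, so $\det M(k)$ is an invariant.

We take the Boussinesq equation in the form
\begin{equation}\label{Bous}
p_t=2r'-p'',\qquad r_t=r''-\tfrac23(p'''+pp').
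\end{equation}
It is the Lax equation $\mathcal L_t=[\mathcal A,\mathcal L]$ for
$\mathcal L=D_x^3+pD_x+r$ and $\mathcal A=D_x^2+\frac23p$. The function
$u=4p$ satisfies $u_{tt}=-\frac13(u'''+uu')'$, which is the equation
of~\cite{KK} after a complex rescaling of~$t$.

Fix $(b_1,b_2)\neq(0,0)$ and put $e_1=b_1\veps$, $e_2=b_2\veps^2$. Let $z$
be a symbol subject to $z^2=e_1z-e_2$. An equation containing $z$ stands for
two equations, its coefficients at $1$ and~$z$.

\begin{theor}\label{ThBous}
Put $Y=\alpha+\beta z$, where $\alpha=-\frac13\tilde p$ and
$\beta=\frac13(\tilde p'-\tilde r)$. The contraction and the extension
\begin{gather}
p\,(1+z^2Y)+zr+3Y+3zY'+z^2(Y''+3Y^2)+3z^3YY'+z^4Y^3=0,\label{BousM}\\
Y_t=-D_x\Bigl(Y'+\tfrac23r+z\bigl(Y^2+\tfrac23Y''+\tfrac23pY\bigr)
+2z^2YY'+\tfrac23z^3Y^3\Bigr)\label{BousE}
\end{gather}
form a Gardner deformation of~\eqref{Bous}. It is rational, with the
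denominator $1-e_2\alpha-e_1e_2\beta$, and it generates both sequences of
Hamiltonians. Different pairs $(b_1,b_2)$ give inequivalent deformations, so
the modulus $b_1^2:b_2$ survives the rescaling of~$\veps$.
\end{theor}

\begin{proof}
System~\eqref{BousM} is linear in $p$ and~$r$. Its determinant is the
coefficient at $1$ in $1+z^2Y$, which is $1-e_2\alpha-e_1e_2\beta$. At
$\veps=0$ we have $z^2=0$, and~\eqref{BousM} gives $p=\tilde p$,
$r=\tilde r$.

Let $e_2\neq0$, so that $z$ is invertible, and put $y=z^{-1}+zY$. Then
\eqref{BousM} and~\eqref{BousE} are equivalent to
\begin{equation}\label{BousRic}
y''+3yy'+y^3+py+r=z^{-3},\qquad y_t=D_x\bigl(y'+y^2+\tfrac23p\bigr).
\end{equation}
Hence locally $y=\psi'/\psi$ with $\mathcal L\psi=z^{-3}\psi$ and
$\psi_t=\mathcal A\psi$. The operator
$\mathcal L_t-[\mathcal A,\mathcal L]=f_1D_x+f_0$ annihilates $\psi$, so
$f_1(1+z^2Y)+f_0z=0$. This linear system has the same nonzero determinant,
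whence $f_1=f_0=0$, which is~\eqref{Bous}. The case $e_2=0$ follows by
continuity.

Let $y=z^{-1}+\sum_{n\ge1}H_nz^n$ be the formal solution of the first
equation in~\eqref{BousRic} with $z$ a free variable. By Lagrange inversion,
the derivative-free part of $H_n$ is $-1/n$ times the coefficient of
$y^{-1}$ in $(y^3+py+r)^{n/3}$. For $3\nmid n$ it is nonzero, so $H_n$ is
nontrivial; these are the two sequences of Hamiltonians. The formal inverse
of~\eqref{BousM} is unique, and therefore
$\alpha+\beta z=\sum_nH_nz^{n-1}$. Since $z$ is not nilpotent for
$\veps\ne0$, every $H_n$ occurs in $\alpha$ or in~$\beta$.

The linear part of~\eqref{BousM} is $p+zr=-(3+3zk+z^2k^2)Y$. If $z_1,z_2$
are the roots of $z^2-e_1z+e_2$, then
\[
\det M(k)=\prod_{i=1,2}\bigl(1+z_ik+\tfrac13z_i^2k^2\bigr)
=1+e_1k+\tfrac13(e_1^2+e_2)k^2+\cdots.
\]
This invariant determines $e_1$ and~$e_2$.
\end{proof}

The determinant above has degree $4$ or~$2$. For the two Boussinesq
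deformations of~\cite{KK} it has degree~$3$, so they are not in this family.

\section{The Kaup--Boussinesq equation}\label{SecKB}
Consider the system
\begin{equation}\label{KB}
u_t=uu'+v',\qquad v_t=(uv)'+u'''.
\end{equation}
For a parameter $z$ and a sign $\sigma=\pm1$, it is the compatibility
condition of
\begin{align}
u+z\bigl(v-\tfrac14u^2\bigr)&=Y-z\bigl(\sigma Y'+\tfrac14Y^2\bigr),
\label{KBx}\\
Y_t&=D_x\bigl(v-\tfrac14u^2+\sigma(Y-u)'+\tfrac14Y^2+\tfrac12uY\bigr).
\label{KBt}
\end{align}

\begin{theor}\label{ThKB}
Every nontrivial polynomial Gardner deformation of~\eqref{KB} is equivalent
to exactly one of the following, and all of these are nontrivial.

\textup{(I)} Let $e_1=b_1\veps$, $e_2=b_2\veps^2$ with
$(b_1,b_2)\neq(0,0)$, and put
\[
w=\tv+\tu',\qquad Z=w'+\tfrac12\tu w+\tfrac14e_1w^2.
\]
The contraction and the extension are
\begin{gather}
u=\tu+e_2Z,\qquad
v=\tv-e_1Z+e_2\bigl(\tfrac14w^2+\tfrac12\tu Z\bigr)+\tfrac14e_2^2Z^2,
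\label{KBM}\\
\tu_t=D_x\bigl(w-e_1Z+\tfrac12u\tu-u'\bigr),\qquad
w_t=D_x\bigl(Z+\tfrac12uw\bigr).\label{KBE}
\end{gather}

\textup{(II)} The images of \textup{(I)} under $(x,t)\mapsto(-x,-t)$.

\textup{(III)} Let $z_i=c_i\veps$ with $c_1c_2(c_1-c_2)\neq0$, and put
\[
Y_i=\tu+z_i\Bigl(\tv+\frac{c_1+c_2}{c_1-c_2}\,\tu'\Bigr),\qquad i=1,2.
\]
The contraction is the pair of equations~\eqref{KBx}, and the extension is
the pair of equations~\eqref{KBt}, taken at $(z,\sigma,Y)=(z_1,1,Y_1)$ and
$(z_2,-1,Y_2)$.
\end{theor}

The proof is at the end of section~\ref{SecN}. After a rescaling of $\veps$,
each family retains one modulus, $b_1^2:b_2$ or $c_1:c_2$.

\begin{example}
Denote the coefficient of $\veps^n$ by a subscript~$n$. Family~(I) gives the
recurrence relations $\tu_0=u$, $\tv_0=v$, and for $n>0$
\[
\tu_n=-b_2Z_{n-2},\qquad
\tv_n=b_1Z_{n-1}-b_2\bigl(\tfrac14w^2+\tfrac12\tu Z\bigr)_{n-2}
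-\tfrac14b_2^2\,(Z^2)_{n-4}.
\]
The deformation of~\cite[Theorem~2]{KK} is equivalent to~(I) with
$(b_1,b_2)=(-2,0)$. The contraction of~\cite{HKKW} has the linear part
$(1+\veps k)\cdot\mathrm{id}$; after a complex rescaling of the equation, it
is equivalent to~(III) with $c_1=-c_2$.
\end{example}

\section{The multi-component Kaup--Boussinesq equations}\label{SecN}
Let $Q=\lambda^N+q_1\lambda^{N-1}+\dots+q_N$ and $a=\lambda-\frac12q_1$. The
$N$-component system is~\cite{AF}
\begin{equation}\label{KBN}
Q_t=aQ'+2a'Q-2a'''.
\end{equation}
For $N=1$ this is the KdV equation, and for $Q=(\lambda-\frac12u)^2-v$ it
is~\eqref{KB}. The weights are $|q_j|=j$ and $|D_x|=N/2$. Let $A$ be the
algebra of differential polynomials in $q$, and let $\hA$ be its completion
with respect to the weight. Write
$\sqrt Q=\lambda^{N/2}(1+\sum_{j\ge1}h_j\lambda^{-j})$. Then
$h_1,\dots,h_N$ are free generators of~$A$. They are conserved because
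$(\sqrt Q)_t=(a\sqrt Q)'+q_1'''/(2\sqrt Q)$. For~\eqref{KB} they are
$-\frac12u$ and~$-\frac12v$.

We set $\veps=1$; it is restored by homogeneity (for odd $N$ the formulas
are polynomial in $\veps^{1/2}$). Let $B$ be the algebra of differential
polynomials in $\tu_1,\dots,\tu_N$, where $|\tu_j|=j$. A \emph{polynomial
Gardner deformation} is a system $\tu_{j,t}\in D_xB$ that is mapped
to~\eqref{KBN} by a substitution
\[
\gm\colon\quad h_j=\tu_j+(\text{terms of $B$ of weight}>j),
\qquad j=1,\dots,N.
\]
It identifies the completion of $B$ with $\hA$, so $A\subset B\subset\hA$.

We first attach a divisor to a deformation. Let $\Gamma$ be the curve
$k^2=\Lambda^N$, let $R$ be its coordinate ring, and let $\Gamma^\times$ be
the smooth curve obtained by removing the origin. Identify the linear forms
in $q$ and its derivatives with $R$ by $D_x^sq_j\mapsto k^s\Lambda^{j-1}$.
Then $D_x$ acts as $k$, and the linearization of $D_t$ acts as~$k\Lambda$.
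The linear part $q=M(k)\tu$ of $\gm$ has $\det M(0)\neq0$. Hence the space
$\tL$ of linear forms in $\tu$ and its derivatives satisfies
$R\subset\tL\subset(\det M)^{-1}R$. The conserved form of the extension
gives $k\Lambda\tL\subset k\tL$, so $\tL$ is an $R$-module. Consequently
$\tL=\cO(\Delta)$, the module of rational functions on $\Gamma$ with poles
bounded by a unique effective divisor $\Delta=\sum m_PP$
on~$\Gamma^\times$. We call $\Delta$ the \emph{divisor of the deformation}.

The conjugate of a point $P=(\mu,\eta)\in\Gamma^\times$ is
$\bar P=(\mu,-\eta)$. An effective divisor is \emph{admissible} if its
degree is at most $N$ and its support contains no pair $P,\bar P$. We put
$\Pi(\lambda)=\prod_P(\lambda-\mu_P)^{m_P}$.

For each $P$, recursion on the weight gives a unique $y=y_P\in\hA$ with the
constant term $\eta$ that solves the first of the equations
\begin{equation}\label{Ric}
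y^2-2y'=Q,\qquad y_t=D_x(ay+a'),\qquad\lambda=\mu.
\end{equation}
It solves the second as well: the injective operator $2(y-D_x)$ takes its
two sides to the two sides of~\eqref{KBN}. Put
$y_P^{(i)}=\frac1{i!}\partial_\mu^iy_P$, where $P$ moves along $\Gamma$, and
let $\cY_\Delta=\{y_P^{(i)}\mid0\le i<m_P\}$. The linear part of $y_P$ is
\begin{equation}\label{Lin}
\frac{\sum_{j=1}^N\Lambda^{j-1}\mu^{N-j}}{2(\eta-k)}
=-\frac{k+\eta}{2(\Lambda-\mu)}.
\end{equation}
The two expressions show that the linear part of $y_P^{(i)}$ has a pole of
order exactly $i+1$ at $P$ and no other poles. Next, by~\eqref{Ric} and
homogeneity,
\begin{equation}\label{Conj}
y_P+y_{\bar P}=2D_x\log(y_P-y_{\bar P}),\qquad
y_P-y_{\bar P}=2\eta\Bigl(1+\sum_{m\ge1}H_m\mu^{-m}\Bigr).
\end{equation}
Here $H_m\in A$ is a conserved density of weight~$m$. It is nontrivial,
because its derivative-free part is $h_m\neq0$.

\begin{theor}\label{ThN}
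\textup{(a)} Every admissible $\Delta$ is the divisor of a polynomial
Gardner deformation $\gm_\Delta$ of~\eqref{KBN}.

\textup{(b)} The divisor $\Delta$ of any polynomial Gardner deformation
$\gm$ is admissible, and $\gm=\gm_\Delta\circ\gn$. Here $\gn$ is a
polynomial substitution whose linear part is invertible over $\BBC[k]$ and
whose derivative-free part is an automorphism of $\BBC^N$. Two deformations
are equivalent if and only if their divisors coincide.

\textup{(c)} Modulo $A+D_x\hA$, the series $\tu_1,\dots,\tu_N$ span the same
space as $\cY_\Delta$, and this space determines~$\Pi$. The deformation is
trivial if $\Delta=0$. Otherwise it generates all but finitely many of
the~$H_m$.
\end{theor}

Rescaling of $\veps$ acts on $\Gamma$ by
$(\Lambda,k)\mapsto(s^2\Lambda,s^Nk)$. Thus the deformations with
$\deg\Delta=N$ have $N-1$ moduli, and for KdV only Gardner's own deformation
is nontrivial.

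\begin{proof}[Proof of part \textup{(a)}]
Let $d=\deg\Delta$. The numbers $\mu_P$ are distinct, so $\cY_\Delta$
consists of the Taylor coefficients of one element
$y\in\hA\otimes\BBC[\lambda]/(\Pi)$, and \eqref{Ric} holds modulo~$\Pi$.
Hence
\begin{equation}\label{Std}
Q=\Pi\cdot(Q/\Pi)_++\bigl(y^2-2y'\bmod\Pi\bigr),
\end{equation}
where the polynomial part $(Q/\Pi)_+$ involves only $q_1,\dots,q_{N-d}$.
Let $B_\Delta$ be the differential algebra generated by $A$ and
$\cY_\Delta$. By~\eqref{Std} it is generated by $h_1,\dots,h_{N-d}$ and the
$d$ coefficients of~$y$. The $t$-derivatives of these $N$ elements lie in
$D_xB_\Delta$.

It remains to normalize the generators. The constant term $\kappa$ of $y$ is
invertible modulo $\Pi$, and the powers $\lambda^{-j}$ with $N-d<j\le N$
form a basis modulo~$\Pi$. So we can define new generators $g_j$ by
\begin{equation}\label{Gen}
y=\kappa\Bigl(1+\sum_{j=1}^Ng_j\lambda^{-j}\Bigr),\qquad
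g_j=h_j\quad\text{for }j\le N-d.
\end{equation}
By~\eqref{Ric}, $y=\sqrt Q+\frac12D_x\log Q$ up to terms with at least two
derivatives, and those have weight greater than~$N$. Therefore
$g_j=h_j+D_x\vph_j(h)$ up to terms of weight greater than $N$, where $\vph_j$
is a polynomial in the $h_i$ with $i\le N/2$. For such $i$, all terms of
$g_i-h_i$ have weight at least $1+N/2$. Put $\tu_j=g_j$ for $j\le N/2$ and
$\tu_j=g_j-D_x\vph_j(g)$ for $j>N/2$. This change is invertible and
preserves the conserved form, and $\tu_j-h_j$ has only terms of weight
greater than~$j$. So the $\tu_j$ freely generate $B_\Delta$ and define a
deformation. Its linear forms are generated by $R$ and the linear parts of
$\cY_\Delta$, so $\tL=\cO(\Delta)$ by~\eqref{Lin}.
\end{proof}

For the converse, fix a deformation with an arbitrary divisor~$\Delta$. A
form of degree $n$ in $q$ (respectively, in $\tu$) is a symmetric element of
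$R^{\otimes n}$ (respectively, of $\tL^{\otimes n}$). Both modules are free
over $\BBC[k_1,\dots,k_n]$, and the forms in $\hA$ have power series as
coefficients. The operator $D_x$ acts as $K=\sum k_i$, and the linearization
of $D_t$ acts as $T=\sum k_i\Lambda_i$.

\begin{state}\label{Nonres}
Let $\mu,\eta\in\BBC$. Suppose that $n\ge3$, or that $n=2$ and $\eta\ne0$.
Then the polynomial $\det(T-\mu K)$ is not divisible by $K-\eta$.
\end{state}

\begin{proof}
On either module, the determinant is the product of the sums
$\sum k_i(\lambda_i-\mu)$ over all choices of roots $\lambda_i^N=k_i^2$.
Suppose that one factor vanishes on an open part of the hyperplane $K=\eta$.
Applying $\partial/\partial k_1-\partial/\partial k_2$, we get
$(1+2/N)(\lambda_1-\lambda_2)=0$. Hence $k_1^2=k_2^2$ on the hyperplane,
which is false under our assumptions.
\end{proof}

We shall use that $D_x$ raises the order of a nonconstant $f\in B$ by
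exactly one and that $f$ does not divide~$f'$. For the second fact, note
that a variable of top order in $f'$ enters it with the coefficient
$\partial f/\partial X\neq0$, where $X$ is a variable of top order in $f$,
and this coefficient is not divisible by~$f$.

\begin{state}\label{Poly}
We have $\cY_\Delta\subset B$. The support of $\Delta$ contains no pair
$P,\bar P$.
\end{state}

\begin{proof}
Let $y=y_P$ and $\xi=y_P^{(i)}$ with $i<m_P$. By induction on $i$, assume
that $y_P^{(j)}\in B$ for $j<i$. Then~\eqref{Ric} gives, for some
$F,G\in B$,
\begin{equation}\label{Xi}
\xi'=\begin{cases}\frac12(\xi^2-F),&i=0,\\ y\xi+F,&i>0,\end{cases}
\qquad\qquad\xi_t=D_x(a\xi+G).
\end{equation}

\emph{Step 1: $\xi$ depends on finitely many variables.} Let $\xi_n$ be the
part of $\xi$ of degree $n$ in~$\tu$. By~\eqref{Lin},
$\xi_1\in\cO(\Delta)=\tL$. Let $n\ge2$, and suppose that
$\xi_1,\dots,\xi_{n-1}$ are polynomials. The parts of degree $n$
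in~\eqref{Xi} show that $(K-\eta)\xi_n$ and $(T-\mu K)\xi_n$ are
polynomials. Hence so is $\det(T-\mu K)\,\xi_n$, and $\xi_n$ is a polynomial
by Proposition~\ref{Nonres}. Now let $\ell\geq1$ bound the orders of $F$
and, if $i>0$, of~$y$. By induction on $n$, the polynomial
$\xi_n'-\eta\xi_n$ has order at most $\ell$, so $\xi_n$ has order less
than~$\ell$.

Let $\partial_s=\partial/\partial(D_x^s\tu_j)$ for any~$j$. Then
$\partial_s\xi=0$ for large $s$, and $[\partial_s,D_x]=\partial_{s-1}$.

\emph{Step 2: the case $i>0$.} The module $B+B\xi$ is stable under $D_x$,
and $\partial_{s-1}\xi=\partial_s(y\xi+F)-D_x\partial_s\xi$. By descending
induction, all partial derivatives of $\xi$ lie in this module. The chain
rule then gives $\xi'=\beta\xi+\gamma$, where $\beta,\gamma\in B$ and
$\beta$ has no constant term. Since $y$ has the constant term $\eta\neq0$,
comparison with~\eqref{Xi} shows that $\xi\in\Frac B$. If $\xi$ had a pole
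along an irreducible polynomial, $\xi'$ would have a pole of higher order
than $y\xi+F$. Hence $\xi\in B$.

\emph{Step 3: for $i=0$, the series $y$ is at most quadratic over
$\Frac B$.} We have
$\partial_{s-1}y=(y-D_x)\partial_sy-\frac12\partial_sF$. The module
$B+By+By^2$ is stable under $y-D_x$, because $(y-D_x)y^2=Fy$. So it contains
all partial derivatives of~$y$. The chain rule gives
$y'=\alpha y^2+\beta y+\gamma$, where $\alpha,\beta,\gamma\in B$ and
$\alpha$ has no constant term. Comparison with~\eqref{Xi} yields a quadratic
equation for $y$ with the leading coefficient $\frac12-\alpha\neq0$.

\emph{Step 4: $y$ is rational.} Otherwise $\Frac B(y)$ is a quadratic
extension, generated by the square root of a nonconstant squarefree
polynomial. Let $\vph$ be an irreducible factor of that polynomial, and let
$\nu$ be the valuation of the extension with $\nu(\vph)=1$. Choose
$\zeta\in\{y,1/y\}$ with $\nu(\zeta)\ge0$. It satisfies a Riccati equation
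over $B$, so $\nu(D_x^n\zeta)\geq0$ for all~$n$. Write
$\zeta=\zeta_++\zeta_-$, where $\zeta_+$ is fixed and $\zeta_-\ne0$ changes
sign under the Galois conjugation. The derivation $D_x$ preserves this
splitting, and $\nu$ is an integer on the first summand and a half-odd
integer on the second. Since $\vph\nmid\vph'$, we get
$\nu(D_x^n\zeta)\le\nu(D_x^n\zeta_-)=\nu(\zeta_-)-n$, a contradiction.

\emph{Step 5: $y$ is a polynomial.} Along an irreducible $\vph$, the
equation $y^2-2y'=F$ allows only a simple pole, with the polar part
$-2\vph'/\vph$. Hence $y=-2f'/f+b$ with $f,b\in B$ and $f$ squarefree, and
\[
F=4(f''-bf')/f+b^2-2b'.
\]
So $f''$ lies in the ideal $(f,f')$. If $f$ is not constant, let $X$ be a
variable of top order in it, and take a point where $f=0$ and
$\partial f/\partial X\ne0$. We can then choose the values of $X'$ and $X''$
so that $f'=0$ and $f''\neq0$, a contradiction. Thus $y\in B$.

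Finally, if $P$ and $\bar P$ both occur in $\Delta$, then
$f=y_P-y_{\bar P}\in B$ divides $f'$ by~\eqref{Conj}. So $f$ is constant.
But its linear part has a pole at~$P$.
\end{proof}

For $\rho\in\hA$, let $S(\rho)$ be the restriction of its quadratic part in
$q$ to the pairs of points $(\Lambda,k)$, $(\Lambda,-k)$. By symmetry,
$S(\rho)\in\BBC[[\Lambda]]$. It vanishes on total derivatives and is a
polynomial for $\rho\in A$.

\begin{state}\label{Dens}
Each $\tu_j$ is a linear combination of elements of $\cY_\Delta$ modulo
$A+D_x\hA$.
\end{state}

\begin{proof}
First we show that a homogeneous conserved density $\rho\in A$ of weight
greater than $N$ with $S(\rho)=0$ is trivial. Its linear part is a total
derivative. If $\rho$ is nontrivial, we subtract total derivatives so that
its part $\rho_n$ of lowest degree is not divisible by $K$; here $n\ge2$.
Conservation gives $T\rho_n\equiv0\pmod K$. For $n\ge3$ this contradicts
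Proposition~\ref{Nonres} with $\eta=0$. For $n=2$, on $k_1=-k_2=k\neq0$ it
says that $\rho_2$ vanishes where $\Lambda_1\neq\Lambda_2$. It also vanishes
where $\Lambda_1=\Lambda_2$, since $S(\rho)=0$. Thus $\rho_2$, which has
degree less than $N$ in each $\Lambda_i$, vanishes at all $N^2$ points
over~$k$. So it is divisible by $K$, again a contradiction.

By~\eqref{Ric}, the quadratic part of $y_P$ equals $-1/(2\eta)$ times the
square of its linear part, up to a total derivative. From~\eqref{Lin} we get
\begin{equation}\label{Sy}
S(y_P)=\frac{\Lambda^N-\mu^N}{8\eta\,(\Lambda-\mu)^2}.
\end{equation}
Hence $S(y_P^{(i)})$ has a pole of order exactly $i+1$ at $\mu$ and no other
poles. The $\mu_P$ are distinct by Proposition~\ref{Poly}, so
$S(\cY_\Delta)$ is a basis of $\Pi^{-1}\BBC[\Lambda]/\BBC[\Lambda]$.

Write the contraction as $q=M\tu+M_2(\tu)+\cdots$. The quadratic part of its
inverse is $-M(K)^{-1}M_2(M^{-1}q)$. At $K=0$ its components are
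restrictions of elements of $\tL\otimes\tL$. Therefore $S(\tu_j)$ lies in
$\cO(\Delta+\bar\Delta)=\Pi^{-1}R$, and, being even in $k$, it lies in
$\Pi^{-1}\BBC[\Lambda]$. Subtracting from $\tu_j$ a combination of elements
of $\cY_\Delta$, we obtain a conserved $\rho\in\hA$ with polynomial
$S(\rho)$. Each weight component of $\rho$ is conserved, and $S$ vanishes on
those of large weight. These are trivial by the first paragraph.
\end{proof}

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)} of
Theorem~\textup{\ref{ThN}}]
Set all $x$-derivatives to zero. This maps $B$ onto a polynomial algebra
$\bar B=\BBC[\tu_1,\dots,\tu_N]\subset\BBC[[q]]$. By
Propositions~\ref{Poly} and~\ref{Dens}, $\bar B$ is generated by $q$ and the
images of $\cY_\Delta$. The image of $y_P^{(i)}$ is a Taylor coefficient of
$\sqrt Q$ at $\mu_P$, hence a multiple of $\sqrt{Q(\mu_P)}$ over $\BBC(q)$.
The $Q(\mu_P)$ are pairwise non-proportional irreducible polynomials in~$q$.
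So there is a Galois automorphism that reverses the signs of all their
square roots. It restricts to an involution $\iota$ of $\bar B$ that fixes
$q$ and acts as $-1$ on the images of $\cY_\Delta$.

Every algebraic involution of $\BBC^N$ has a fixed point; this is a case of
Smith's theorem, see~\cite[\S1]{Serre}. At a fixed point of $\iota$ all
$y_P^{(i)}$ vanish. The derivative-free part of~\eqref{Ric} is
$y^2\equiv Q\pmod\Pi$, so $\Pi$ divides the value of $Q$ at that point. This
value is a monic polynomial of degree~$N$. Hence $\deg\Delta\le N$, and
$\Delta$ is admissible.

The inclusion $B_\Delta\subset B$ of Proposition~\ref{Poly} is the
substitution~$\gn$. Both algebras have the linear forms $\cO(\Delta)$, and
both map onto~$\bar B$. This gives the stated properties of~$\gn$. Since its
linear part is invertible over $\BBC[k]$, the terms of each degree in
$\gn^{-1}$ form a polynomial. So $\gm$ is equivalent to $\gm_\Delta$.
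Conversely, an equivalence preserves $\tL$ and hence~$\Delta$. This
proves~(b).

Let $C$ be the $N\times d$ matrix of the coefficients in
Proposition~\ref{Dens}, where $d=\deg\Delta$. The functions
$h_1,\dots,h_{N-d}$ and $\cY_\Delta$ are coordinates on
$\operatorname{Spec}\bar B$. The images of elements of $A$ are even in
$\cY_\Delta$. So at a fixed point of $\iota$ the matrix $C$ is the block
$\partial\tu/\partial\cY_\Delta$ of an invertible Jacobian matrix, and it
has rank~$d$. Thus the two spans in~(c) coincide. The map $S$ takes this
span onto $\Pi^{-1}\BBC[\Lambda]/\BBC[\Lambda]$, which determines~$\Pi$. If
$\Delta=0$, all $\tu_j$ lie in $A+D_x\hA$. If $P$ occurs in $\Delta$, then
$y_P$ is a combination of the $\tu_j$ modulo $A+D_x\hA$. By~\eqref{Conj},
each $H_m$ of large weight then occurs in some~$\tu_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThKB}}]
For $N=2$ the curve $\Gamma^\times$ consists of the two punctured lines
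$k=\sigma\Lambda$, which are exchanged by $(x,t)\mapsto(-x,-t)$. A nonzero
admissible divisor is either one or two (possibly equal) points on one line,
or two points with $\mu_1\ne\mu_2$ on different lines. The substitution
$\lambda=1/z$, $y=\sigma(1/z-\frac12Y)$ turns~\eqref{Ric} into
\eqref{KBx}--\eqref{KBt}, and~\eqref{Gen} becomes $Y=\tu+zw$. By~\eqref{KBx},
$Y=u+z(v+\sigma u')$ up to terms of weight at least~$3$. Hence the
normalized second field is $\tv=w-c\tu'$, where $c=\sigma$ for points on one
line and $c=(z_1+z_2)/(z_1-z_2)$ in the remaining case. The latter is~(III).
For two points on the line $\sigma=1$ we reduce \eqref{KBx}--\eqref{KBt}
modulo $z^2-e_1z+e_2$ and obtain \eqref{KBM}--\eqref{KBE}. For one point we
have $\tu=u$ and $z=e_1$, which gives the same formulas with $e_2=0$. Now
apply Theorem~\ref{ThN}.
\end{proof}

\begin{rem}
For $\deg\Delta=N$ the standard extension is Hamiltonian with respect to a
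constant structure, as are the modified systems of~\cite{AF}. Let
$\langle f\rangle$ be the coefficient of $\lambda^{N-1}$ in $f\bmod\Pi$.
By~\eqref{Std}, $q_1=\mathrm{const}+\langle y^2-2y'\rangle$. With respect to
the nondegenerate pairing $\langle fg\rangle$, the functional
$\mathcal H=\int\bigl(\frac12\langle\lambda y^2\rangle-\frac18q_1^2\bigr)\,
\mathrm dx$ has the variational derivative $ay+a'$. Hence
$y_t=D_x(\delta\mathcal H/\delta y)$.
\end{rem}

\begin{rem}
For the `minus' equation, with $-u'''$ in~\eqref{KB}, the curve is
$k^2=-\Lambda^2$. The divisor of a real deformation is invariant under
complex conjugation. It contains no point with real $\mu$, because the
complex conjugate of such a point is~$\bar P$. So a nontrivial real
deformation has for its divisor two complex conjugate points with
$\mu\notin\mathbb R$. For every such divisor the construction of
$\gm_\Delta$ is real. Thus the nontrivial real deformations have one
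modulus, $\arg\mu$, and the one in~\cite{HKKW} has imaginary~$\mu$.
\end{rem}

\begin{rem}
We do not claim that $\gn$ has a polynomial inverse. Any substitution
$h_j=\tu_j+D_xf_j$ of the required weights whose linearization operator is
invertible over $B[D_x]$ gives a deformation with $\Delta=0$. Whether all of
these are invertible is a problem of Jacobian type. By part~(c) of
Theorem~\ref{ThN}, the answer does not affect the generating series of
Hamiltonians beyond finitely many terms.
\end{rem}

\end{document}
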